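\documentclass[aps,pra,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\nex}{n_{\rm ex}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Quantum droplets of arbitrary size in one-dimensional Bose mixtures: a rigorous study of the surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the surface tension and the density profile of quantum droplets in one-dimensional two-component Bose mixtures from the many-body Hamiltonian with contact interactions. For every ratio $r<1$ between inter-species attraction and intra-species repulsion, we prove that the ground-state energy differs from its bulk part by an amount that stays bounded as the particle number $N$ grows. As $r\to1$, we prove that this difference is given by the generalized Gross-Pitaevskii theory, with an error that is negligible uniformly in $N$. The thermodynamic limit can therefore be taken first, although the bulk energy is not known exactly. The same uniformity holds for the edges and the flat top of the density profile.
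\end{abstract}
\maketitle

\section{Introduction}

Ultracold atoms can form self-bound liquids that owe their existence to quantum fluctuations. Such droplets were predicted for Bose mixtures~\cite{Petrov} and have been observed both in dipolar gases~\cite{Ferrier} and in mixtures~\cite{Exp}. In one dimension (1D) the fluctuations are attractive, and they bind a mixture whose mean-field energy is weakly repulsive~\cite{PA}.

These droplets are usually described by a generalized Gross-Pitaevskii (GGP) equation, which contains the Bogoliubov energy in the local density approximation~\cite{PA,AM}. Quantum Monte Carlo (QMC) simulations have tested this theory for the uniform liquid~\cite{PAG} and for finite droplets~\cite{PG}. In Ref.~\cite{PG}, Parisi and Giorgini extracted the surface energy from fits to the liquid-droplet law $E(N)=NE_B+E_S$. They found that $E_S$ and the density profiles come close to the GGP predictions when the ratio $r$ of attraction to repulsion is near one. Other work has refined the equation of state, analytically~\cite{Ota} and with matrix product states~\cite{Tang}. A density functional built on QMC data has been used to compute $E_S$, with gradient corrections omitted on the strength of that numerical agreement~\cite{Kop}.

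On the rigorous side, the Lee-Huang-Yang energy has been derived for dilute three-dimensional mixtures~\cite{Olivieri}. The closest result for a self-bound system is the proof by Lieb and Solovej~\cite{LS,Solovej} of Dyson's formula for the two-component charged Bose gas, which justifies a functional similar to the GGP one. Results of this kind determine the total energy up to a small relative error. This does not determine a surface tension, because any error in the energy per particle exceeds $E_S$ once $N$ is large enough. To our knowledge, no proof of the liquid-droplet law or of the value of $E_S$ has been published for this system.

In this article we control $E(N)-NE_B$ for all $N$ at once, where $E_B$ is the exact bulk energy. We show that it is bounded for every $r<1$, and that GGP theory gives it correctly as $r\to1$, uniformly in $N$. In particular, with $N\to\infty$ taken first,
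\begin{equation}
E_S=2\tau=\frac{128\sqrt2}{81\pi^3}\,\frac{1+o(1)}{(1-r)^{5/2}}\,\frac{\hbar^2}{ma^2}\qquad(r\to1),
\label{main}
\end{equation}
where $\tau$ is the surface tension and $a$ the intra-species scattering length. Here $E_S$ stands for either the upper or the lower limit of $E(N)-NE_B$. We also obtain the density profile of droplets of any size. The key step is a way of cutting and rejoining many-body states of the liquid at a cost much smaller than $E_S$, so that the bulk energy never has to be computed.

Section~II introduces the model and the GGP predictions. Section~III develops the method, and Sec.~IV contains the two theorems and their proofs. We conclude in Sec.~V.

\section{Model}

\paragraph*{\bf Hamiltonian:}
We consider bosons of mass $m$ with a species label $\sigma=\pm1$. The contact coupling is $g>0$ within a species and $g_{12}=-rg$ between species, with $0\le r<1$. With $|a|=2\hbar^2/(mg)$ we define
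\begin{equation}
\kappa=\sqrt{\frac{1+r}{1-r}},\qquad N_0=\frac{2\kappa^3}{3\pi},\qquad \xi=\frac{3\pi|a|}{2\kappa(1+r)} .
\end{equation}
Lengths are measured in units of $\xi$ and energies in units of $\hbar^2/(2m\xi^2)$. Then
\begin{equation}
H=T+U=-\sum_i\partial_i^2+\sum_{i\ne l}(c_d+c_s\sigma_i\sigma_l)\,\delta(x_i-x_l),\qquad
c_d=\frac1{N_0},\quad c_s=\frac{\kappa^2}{N_0}=\frac{3\pi}{2\kappa}.
\end{equation}
The limit $r\to1$ is the limit $\kappa\to\infty$.

For an interval $I$ we define, in terms of the field operators $\psi_\sigma(x)$,
\begin{equation}
\av{T_I}=\sum_\sigma\int_I\|\partial_x\psi_\sigma\Psi\|^2,\qquad
\av{U_I}=\sum_{\sigma\sigma'}(c_d+c_s\sigma\sigma')\int_I\|\psi_\sigma\psi_{\sigma'}\Psi\|^2 ,
\end{equation}
and $H_I=T_I+U_I$. We write $\cN_I$ for the number of particles in $I$ and $S_I$ for the sum of their labels. States may be mixed, in which case $\Psi$ is a purification, and their particle number may fluctuate. Operator inequalities are meant as quadratic forms.

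No boundary condition is imposed on $I$, so energies add exactly when an interval is cut. To join intervals we need a further notion. A state has \emph{boundary value} $\alpha\in\mathbb C^2$ at an end $x_0$ if $\psi_\sigma(x_0)\Psi=\alpha_\sigma\Psi$. Suppose that two states on adjacent intervals have the same boundary value at their common end. In their tensor product $\psi_\sigma(x)\Psi$ is continuous in $x$, so the energy of the product is the sum of the two energies. A state with zero boundary values can be continued by the vacuum.

\paragraph*{\bf Generalized Gross-Pitaevskii equation:}
In our units the GGP energy density is $c_dn^2-\frac4{3\pi}(c_s^{3/2}+c_d^{3/2})n^{3/2}$~\cite{PA}. We drop the term $c_d^{3/2}$, whose relative size is $\kappa^{-3}$. For $n=N_0u^2$ the GGP energy is then $-N+N_0\int[u'^2+u^2(1-u)^2]$. It is convenient to modify the potential for $u>2$, which does not affect the minimizers, and to set
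\begin{equation}
\cG[u]=\int\big[u'^2+W(u)\big],\qquad W(u)=u^2\min\{(1-u)^2,1\}.
\end{equation}
The droplet solutions~\cite{PA,AM} are, with $t>0$ and $q=1/\cosh t$,
\begin{equation}
u_\nu(x)=\frac{1-q^2}{1+q\cosh(x\tanh t)},\qquad \nu=\int u_\nu^2=2(t-\tanh t),\qquad F(\nu)=\cG[u_\nu]=\tfrac23\tanh^3t .
\label{F}
\end{equation}
Since $F'(\nu)=q^2\in(0,1)$, the function $F$ is strictly concave and increases from $0$ to $F(\infty)=2/3$.

That $u_\nu$ is the minimizer follows by completing a square, as in the theory of interfaces~\cite{Modica}. Let $u\ge0$ have its maximum $1-q$ at $x=0$, let $\nu$ correspond to this $q$, and put $p(u)=u\sqrt{(1-u)^2-q^2}$. Then
\begin{equation}
\cG[u]=F(\nu)+F'(\nu)\Big(\int u^2-\nu\Big)+\int\big[u'+{\rm sgn}(x)\,p(u)\big]^2 .
\label{square}
\end{equation}
If $\max u\ge1$, one has instead $\cG[u]\ge4\int_0^1u(1-u)\,du=2/3$. Hence $\cG[u]\ge F(\int u^2)$ on the line. By reflection, $\cG[u]\ge\frac12F(2\int u^2)$ on a half-line.

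\paragraph*{\bf The liquid-droplet model:}
Let $E(N_+,N_-)$ be the ground-state energy on the line, and let $E(N)=E(N/2,N/2)$ for even $N$. Placing clusters far apart shows that $E$ is subadditive, and nonincreasing in each argument. We define
\begin{equation}
E_B=\lim_{N\to\infty}\frac{E(N)}N=\inf_N\frac{E(N)}N,\qquad E_S(N)=E(N)-NE_B,\qquad K_I=H_I-E_B\cN_I .
\end{equation}
Lemma~\ref{stab} below gives $-C\le E_B\le0$. Exchange of the species and subadditivity give $2E(N_+,N_-)\ge E(N_++N_-,N_++N_-)$. Therefore
\begin{equation}
K_{\mathbb R}\ge0\quad\text{for all particle numbers.}
\label{pos}
\end{equation}
The GGP prediction is $E_S(N)=N_0F(N/N_0)$.

\section{Method}

Throughout, $C$ denotes universal constants, $C_L$ denotes constants that may depend on a parameter $L$, and $o(\cdot)$ refers to $\kappa\to\infty$. Lemmas~\ref{low} and~\ref{trial} adapt the strategy of Refs.~\cite{LS,Solovej} to contact interactions. Their errors grow with the size of the system. Lemmas~\ref{fix} and~\ref{free} are the new ingredients that remove this limitation.

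\paragraph*{\bf Stability:}
Consider $n$ particles in a box $B=[0,\ell]$. Let $e_j$ be the normalized cosine modes, with momenta $k_j=\pi j/\ell$. Let $z$ be the occupation of $e_0$, and put $\nex=n-z\le\ell^2T$ and $Y=T+\ell^{-2}$. For any signs $\sigma_i$ and any real $\varphi$ of zero mean,
\begin{equation}
\Big(\sum_i\sigma_i\varphi(x_i)\Big)^2\le4n\ell\,\|\varphi\|_2^2\,Y .
\label{fluct}
\end{equation}
To see this, let $P_i$ project particle $i$ on $e_0$, let $Q_i=1-P_i$, and write $\varphi(x_i)=\varphi(x_i)Q_i+Q_i\varphi(x_i)P_i$. Applied to $\Psi$, the sum of the first terms has squared norm at most $n\ell\|\varphi\|^2\av T$, because $\sup|Qf|^2\le\ell\|f'\|^2$. In the squared norm of the second sum, a diagonal term is at most $\|\varphi\|^2/\ell$ and the term $(i,l)$ is at most $\|\varphi\|^2\|Q_i\Psi\|\|Q_l\Psi\|/\ell$. These add up to at most $n\|\varphi\|^2(1+\av{\nex})/\ell$, which gives Eq.~(\ref{fluct}).

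Now expand $\delta(x-y)=\sum_je_j(x)e_j(y)$. The part with $j>j_1$ equals $\partial_x\gamma$, where $\gamma(x,y)=\sum_{j>j_1}(2/\pi j)\sin k_jx\cos k_jy$. This kernel vanishes at $x=0$ and $x=\ell$, has zero mean in $y$, and obeys $\int\gamma^2dy\le\ell/(j_1+1)$. Integrating by parts in $x_i$ and applying Eq.~(\ref{fluct}) to the other particles, we get
\begin{equation}
\pm\sum_{i\ne l}\sigma_i\sigma_l\sum_{j>j_1}e_j(x_i)e_j(x_l)\le\frac{4n\ell\,Y}{\sqrt{j_1+1}} .
\label{tail}
\end{equation}
The choice $j_1=0$, used for both parts of $U$, gives
\begin{equation}
\theta T+U\ge\frac{c_s}\ell\Big(S^2+\frac{n^2}{\kappa^2}-10n\Big)\qquad\text{if }8c_sn\ell\le\theta .
\label{pert}
\end{equation}

\begin{lemma}\label{stab}
For $0<\theta\le1$ and $|I|\ge1/\kappa$,
\begin{align}
\theta T_I+U_I&\ge-C\cN_I/\theta,\label{s1}\\
\theta T_I+U_I&\ge c_sS_I^2/|I|+\cN_I/\theta-C\kappa^3|I|/\theta^2 .\label{s2}
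\end{align}
Equation~(\ref{s1}) also holds for infinite intervals. There is a universal $\nu_0$ such that
\begin{equation}
\tfrac12T_I+U_I\ge\cN_I/|I|\qquad\text{if }|I|\le1\text{ and }\cN_I\ge\nu_0N_0 .
\label{s3}
\end{equation}
\end{lemma}

\begin{proof}
We use repeated bisection, as in Ref.~\cite{LPS}. We claim that a box with $\kappa\ell\le\theta/4000$ obeys
\begin{equation}
\theta T+U\ge(c_s/\ell)\,\big[S^2+n-31\min(n,\kappa^2)\big].
\label{bis}
\end{equation}
Since $y^2-10y\ge y-31$ for all $y$, the claim follows from Eq.~(\ref{pert}) whenever that equation applies. This is the case if $n\le93\kappa^2$. If $n>93\kappa^2$, the claim for the two halves of the box gives the lower bound $(c_s/\ell)(S^2+2n-124\kappa^2)$, which implies Eq.~(\ref{bis}). For given $n$, Eq.~(\ref{pert}) applies after finitely many bisections, so the claim follows by induction.

Cutting $I$ into $\lceil4000\kappa|I|/\theta\rceil$ equal boxes gives Eqs.~(\ref{s1}) and~(\ref{s2}). Cutting it into $\lceil8000\kappa\rceil$ boxes, with $\theta=1/2$, gives Eq.~(\ref{s3}).
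\end{proof}

In particular, for $|I|\ge1/\kappa$,
\begin{equation}
K_I\ge\tfrac12T_I+\cN_I+c_sS_I^2/|I|-C\kappa^3|I| .
\label{apriori}
\end{equation}

\paragraph*{\bf Local comparison with the GGP functional:}
When an interval is divided into boxes $B$, the numbers $n_B$ and $z_B$ all commute. We treat them as classical random variables.

\begin{lemma}\label{low}
For every $\eta>0$ there is $L\ge1$ such that the following holds for all large $\kappa$. Let a finite or infinite interval $I$ be divided into boxes of equal length $\ell\in[L/\kappa,2L/\kappa]$. There is a function $u\ge0$ on $I$, determined by the $z_B$, such that
\begin{equation}
H_I+(1+\eta)\cN_I\ge(1-\eta)N_0\,\cG[u]+\cD,\qquad \cD=\sum_B\Big|n_B-N_0\int_Bu^2\Big| .
\label{lower}
\end{equation}
At an end of $I$, the value of $u$ is within $\eta$ of $(z_B/N_0\ell)^{1/2}$, where $B$ is the outermost box.
\end{lemma}

\begin{proof}
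We fix a small $\theta$, then choose $j_0$, $L$, $j_1$ and $\kappa$ large in this order. It suffices to obtain errors $C\sqrt\theta$ in place of $\eta$.

(i) \emph{Splitting the kinetic energy.} Let $T_B^>$ be the kinetic energy of the modes $j>j_0$ in $B$. Let $c_{B\sigma}$ annihilate the constant mode of $B$, and put
\[
T_{\rm lat}=\ell^{-2}\sum_{B,\sigma}(c_{B'\sigma}-c_{B\sigma})^\dagger(c_{B'\sigma}-c_{B\sigma}),
\]
where $B'$ is the box following $B$. On a one-particle function $f$, the form $T_{\rm lat}$ equals $\ell^{-1}\sum_B|\int\Lambda_Bf'|^2$, where $\Lambda_B$ is the tent function of height one on $B\cup B'$. This is at most $\|\Pi_1f'\|^2$, where $\Pi_1$ projects on the functions that are affine in each box. The form $\sum_BT_B^>$ equals $\|\Pi_2f'\|^2$, where $\Pi_2$ projects on the sine modes $j>j_0$ of each box.

The sine coefficients of an affine function decay as $1/j$, so $\Pi_1+\Pi_2\le1+\|\Pi_2\Pi_1\|\le1+Cj_0^{-1/2}$. For large $j_0$ we obtain
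\begin{equation}
H_I\ge(1-2\theta)T_{\rm lat}+\sum_Bh_B,\qquad h_B=\theta T_B+(1-2\theta)T_B^>+U_B .
\end{equation}

(ii) \emph{A single box.} Put $y=n/(N_0\ell)$. We claim that
\begin{equation}
h+n\ge N_0\ell\,W(\sqrt y)+4\nex-C\sqrt\theta\,n .
\label{box}
\end{equation}
Half of $\theta T$ pays for $4\nex$, since $\ell\to0$. Note that $W(\sqrt y)\le y$. Thus the claim follows from Eq.~(\ref{s2}) if $y\ge C/\theta$. If $y\le\theta/(64L^2)$ it follows from Eq.~(\ref{pert}), which gives $\frac\theta2T+U\ge-15\pi n/L$.

In the remaining range $n$ is of order $\kappa^2$. Put $\lambda=c_sn/\ell=\kappa^2y$ and $s_j=\sum_i\sigma_ie_j(x_i)$. Then
\begin{equation}
U\ge N_0\ell y^2-(j_1+1)\lambda+X-\zeta Y,\qquad X=c_s\sum_{j=1}^{j_1}s_j^2 ,
\end{equation}
where $\zeta$ is arbitrarily small if $j_1$ and then $\kappa$ are large. Indeed, Eq.~(\ref{tail}) controls the modes $j>j_1$ of the $c_s$ term. It also controls all modes $j>0$ of the $c_d$ term, which is smaller by a factor $\kappa^{-2}$. The self-interaction of mode $j\ge1$ is $\lambda+(c_s/\ell)\sum_i\cos2k_jx_i$, and by Eq.~(\ref{fluct}) its second term has expectation $O(\av Y^{1/2})=O(\kappa^{-1})\av Y$. We arrange that $\zeta Y\le\frac\theta4T+\theta n$.

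Let $\epsilon_j=(1-2\theta)k_j^2$ for $j>j_0$, and $\epsilon_j=0$ otherwise. We show next that
\begin{equation}
\tfrac\theta4T+(1-2\theta)T^>+X\ge\sum_{j=1}^{j_1}\tfrac12\Big(\sqrt{\epsilon_j^2+4\lambda\epsilon_j}-\epsilon_j\Big)-o(\kappa^2).
\label{bog}
\end{equation}
Localize with smooth functions $f_1^2+f_2^2=1$ of $\nex$, supported in $\nex\le2n^{3/4}$ and $\nex\ge n^{3/4}$ respectively. The kinetic terms commute with $\nex$. The operator $X$ has norm $O(n^2)$ and changes $\nex$ by at most two. The localization error, which is a double commutator, is therefore $O(n^2/n^{3/2})=o(\kappa^2)$. On the support of $f_2$ we have $T\ge n^{3/4}/\ell^2\gg\kappa^2$, and Eq.~(\ref{bog}) holds.

On the support of $f_1$ write
\[
s_j=\sqrt{n/\ell}\,(b_j+b_j^\dagger)+s_j',\qquad b_j=n^{-1/2}\sum_i\sigma_i|e_0\rangle\langle e_j|_i .
\]
The operator $s_j'$ commutes with $\nex$, and $c_ss_j'^2\le(2c_s/\ell)\nex^2\le O(\kappa^{-1/2})T$. Hence $c_ss_j^2\ge(1-\kappa^{-1/4})\lambda(b_j+b_j^\dagger)^2-o(1)T$. Moreover, $b_j^\dagger b_j$ is at most the occupation of $e_j$, and $[b_j,b_j^\dagger]\ge1-2\nex/n=1-o(1)$. Equation~(\ref{bog}) now follows from the uncertainty relation
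\[
\epsilon\,b^\dagger b+\lambda(b+b^\dagger)^2\ge\tfrac12\big(\sqrt{\epsilon^2+4\lambda\epsilon}-\epsilon\big)[b,b^\dagger].
\]

The function $\beta(\epsilon)=\frac12(\sqrt{\epsilon^2+4\lambda\epsilon}-\epsilon)-\lambda$ increases from $-\lambda$ to $0$, and
\begin{equation}
\frac\ell\pi\int_0^\infty\beta(k^2)\,dk=-\frac{4\ell}{3\pi}\lambda^{3/2}=-2N_0\ell y^{3/2}.
\label{lhy}
\end{equation}
Therefore $\sum_{j=0}^{j_1}\beta(\epsilon_j)\ge-(j_0+1)\lambda-2(1-2\theta)^{-1/2}N_0\ell y^{3/2}$. Since $\lambda\le3\pi n/(2L)$ and $y\le C/\theta$, this proves Eq.~(\ref{box}).

(iii) \emph{The gradient term.} Consider a bond of $T_{\rm lat}$, with occupations $z$ and $z'$. Decomposing the state according to $z$ and $z'$ and applying the Cauchy-Schwarz inequality gives
\[
\sum_\sigma(c'_\sigma-c_\sigma)^\dagger(c'_\sigma-c_\sigma)\ge z+z'-\sqrt{z(z'+1)}-\sqrt{z'(z+1)}\ge(1-\theta)(\sqrt z-\sqrt{z'})^2-1/\theta .
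\]
The left side is nonnegative and commutes with $z+z'$, so we may use this bound only when $z+z'\ge\theta^2N_0\ell$. For large $L$ the error $1/(\theta\ell^2)$ is then below $\theta(z+z')$. With $w_B=(z_B/N_0\ell)^{1/2}$ and $u_B=\max(w_B-\theta,0)$ we get
\[
T_{\rm lat}\ge(1-\theta)N_0\sum_B(u_{B'}-u_B)^2/\ell-2\theta\cN_I .
\]

The function $W(\sqrt y)$ has Lipschitz constant $3$ in $y$, and the derivative of $W(w)-w^2$ is bounded in modulus by $6w^2$. Equation~(\ref{box}) therefore implies
\[
h_B+n_B\ge N_0\ell\,W(u_B)+(n_B-N_0\ell u_B^2)-C\sqrt\theta\,n_B .
\]
Let $u$ interpolate the $u_B$ linearly between the centers of the boxes, and let it be constant on the outermost half-boxes. It differs from the step function by at most $\ell\|u'\|_2$ in $L^2$, and $|W'(u)|\le Cu$. Replacing the step function by $u$ thus costs at most $C\ell(N_0\|u'\|_2^2+\cN_I)$. This proves Eq.~(\ref{lower}).
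\end{proof}

\begin{lemma}\label{trial}
Let $0\le u\le1$ be a Lipschitz function on a finite interval. There are states whose boundary values are $\sqrt{N_0/2}\,u$ for both species and for which, as $\kappa\to\infty$,
\[
\av{H+\cN}/N_0\to\cG[u],\qquad \Big\langle\Big|\cN_\sigma/N_0-\tfrac12\int u^2\Big|\Big\rangle\to0 .
\]
\end{lemma}

\begin{proof}
Write $\psi_\pm=(\psi_d\pm\psi_s)/\sqrt2$, and put $\psi_d$ in the coherent state $\sqrt{N_0}\,u$. The $c_s$ term of $U$ becomes $\kappa^2\int u^2\av{2\psi_s^\dagger\psi_s+\psi_s^2+\psi_s^{\dagger2}}$. Divide the interval into boxes of length $\ell\simeq L/\kappa$, and let $\lambda$ be the value of $\kappa^2u^2$ at the center of a box. Put the $j$th sine mode of $\psi_s$ in that box in the ground state of $k_j^2b^\dagger b+\lambda(2b^\dagger b+b^2+b^{\dagger2})$, whose energy is $\beta(k_j^2)$.

The sine modes vanish at the walls, which gives the stated boundary values. By Eq.~(\ref{lhy}), their total energy is $-2N_0\int u^3+O(N_0/L)+o(N_0)$. Since $\av{b^\dagger b}$ and $|\av{b^2}|$ are at most $C_Lj^{-2}$, both $\av{\psi_s^\dagger\psi_s}$ and $|\av{\psi_s^2}|$ are at most $C_L\kappa$. The variation of $u$ within the boxes therefore contributes $O(\kappa^2)$. By Wick's theorem the $c_d$ term is $N_0\int u^4+O(\kappa)$, and $\cN_\sigma$ has mean $\frac12N_0\int u^2+O(\kappa)$ and variance $O(N_0)$. Finally let $L\to\infty$ slowly.
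\end{proof}

Lemma~\ref{low} gives $\liminf E_B\ge-1$. Lemma~\ref{trial}, applied to a long plateau $u=1$ with two ramps, gives $\limsup E_B\le-1$ by Eq.~(\ref{pos}). Thus $E_B\to-1$. For large $\kappa$, Eq.~(\ref{lower}) becomes
\begin{equation}
K_I\ge(1-\eta)(N_0\cG[u]+\cD)-2\eta\cN_I .
\label{Klow}
\end{equation}
Since $0<F'<1$, we also have
\begin{equation}
N_0\cG[u]+\cD\ge N_0F(\cN/N_0)\ \text{ on the line},\qquad N_0\cG[u]+\cD\ge\tfrac12N_0F(2\cN/N_0)\ \text{ on a half-line}.
\label{GF}
\end{equation}

\paragraph*{\bf Cutting and joining the liquid:}
We now give an arbitrary state sharp boundary values. We measure the field near each end by heterodyne detection~\cite{AK}, and then damp the fluctuations around the measured value. The measurement plays the role of the $c$-number substitution of Ref.~\cite{LSY}.

\begin{lemma}\label{fix}
Let $\kappa,L\ge1$, $\ell\in[L/\kappa,2L/\kappa]$ and $|I|\ge6\ell$, and let $\omega$ be a lower bound for $K_I$. Let $\Psi$ be a state on $I$ with bounded particle number. Suppose that $\av{K_J}\le C\kappa^2$ for both end windows $J$, each made of three boxes of length $\ell$.

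(i) There is a function $0\le f\le1$ of the positions, with $\|f\Psi\|^2\ge1/2$, such that $\tilde\Psi=f\Psi/\|f\Psi\|$ has at most $C_L\kappa^2$ particles within $2\ell$ of the ends and
\[
\av{K_I}_{\tilde\Psi}-\omega\le2\big(\av{K_I}_\Psi-\omega\big)+C_L .
\]
Each box of the windows has $\av{T_B+n_B+S_B^2}_{\tilde\Psi}\le C_L\kappa^2$.

(ii) On $I$ without its two outermost boxes there are states $\Gamma_\alpha$, with random boundary values $\alpha$ at both ends, such that
\begin{equation}
\av K_\alpha\ge0,\qquad \mathbb E\av K_\alpha\le\av{K_I}_{\tilde\Psi}+C_L\kappa^{8/3}.
\label{cost}
\end{equation}
The average of $\Gamma_\alpha$ agrees with $\tilde\Psi$ outside the windows, and its mean particle number inside them is at most $C_L\kappa^2$. Given the occupations $z_\sigma$ of the constant mode of an outermost box in $\tilde\Psi$, the variable $\ell|\alpha_\sigma|^2$ has mean and variance $z_\sigma+1$.
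\end{lemma}

\begin{proof}
(i) By Eq.~(\ref{apriori}), the bound on $T_B+n_B+S_B^2$ holds in $\Psi$. Let $\varphi$ equal one within $2\ell$ of the ends and fall linearly to zero across the third boxes. Take smooth functions $f^2+\bar f^2=1$ of $\sum_i\varphi(x_i)/(D\kappa^2)$, with $f=1$ below $1/2$ and $f=0$ above $1$. Markov's inequality gives $\|f\Psi\|^2\ge1/2$ for a suitable $D=C_L$.

The energies of $f\Psi$ and $\bar f\Psi$ add up to that of $\Psi$ plus $\av{|\nabla f|^2+|\nabla\bar f|^2}\le C_L$. The corresponding identity holds for each $T_B$. Since $K_I-\omega\ge0$ on $\bar f\Psi$, the claims follow.

(ii) We describe the end $x=0$ and omit species indices and tildes. Put $A=\ell^{-1}\int_0^\ell\psi$, and let $v$ be an auxiliary mode in its vacuum. The operators $\alpha=A+\ell^{-1/2}v^\dagger$ commute with each other, with their adjoints, and with the fields at $x>\ell$. We measure them. For occupation $z$, the outcome $\ell|\alpha|^2$ has the Gamma distribution of shape $z+1$, as claimed. We then discard the box $[0,\ell]$, which raises the energy by at most $C_L\kappa^2$, by Eq.~(\ref{apriori}).

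Let $\ell_1=\kappa^{-5/3}$, and let $\chi$ rise linearly from $0$ to $1$ on $R=[\ell,\ell+\ell_1]$. On $R$ we pass the field through a beam splitter of transmission amplitude $\chi(x)$, with vacuum in the other port, and displace it by $(1-\chi)\alpha$. This defines $\Gamma_\alpha$. Its normal-ordered correlations are those of the field
\[
\alpha+\chi(x)b(x),\qquad b(x)=\psi(x)-\alpha,
\]
in the state before the operation. In particular its boundary value at $x=\ell$ is $\alpha$. Averages over the outcomes are expectations in $\Psi$, with $v$ in its vacuum.

We have $b=d-\ell^{-1/2}v^\dagger$, where $d(x)=\psi(x)-A$ is an integral of $\partial_y\psi(y)$ over $[0,2\ell]$ against a kernel bounded by one. Hence
\[
\|b(x)\Psi\|^2\le2\ell\av{T_J}+\ell^{-1}\le C_L\kappa .
\]
The new kinetic energy in $R$ is therefore at most $2\av{T_J}+C_L\kappa/\ell_1\le C_L\kappa^{8/3}$.

Let $\Phi$ have at most $C_L\kappa^2$ particles in $[0,2\ell]$ and at most one auxiliary quantum. Then $\|\alpha\Phi\|^2\le C_L\kappa^3\|\Phi\|^2$ and $\int_R\|d(x)\Phi\|^2dx\le C_L\kappa^2\|\Phi\|^2$. Applying the second bound to $\Phi=\partial_y\psi(y)\Psi$ gives
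\[
\int_R\|d(x)d(x)\Psi\|^2dx\le2\ell\int_0^{2\ell}\!dy\int_R\!dx\,\|d(x)\partial_y\psi(y)\Psi\|^2\le C_L\kappa^3 .
\]
The terms containing $v^\dagger$ are smaller, and we conclude that
\[
\int_R\|\alpha\alpha\Psi\|^2\le C_L\ell_1\kappa^6,\qquad \int_R\big(\|\alpha b\Psi\|^2+\|bb\Psi\|^2\big)\le C_L\kappa^3 .
\]
Both the old and the new pair amplitude equal $\alpha\alpha\Psi$ plus bounded multiples of $\alpha b\Psi$ and $bb\Psi$. The interaction energy thus changes by at most
\[
C_Lc_s\big(\sqrt{\ell_1\kappa^9}+\kappa^3\big)\le C_L\kappa^{8/3}.
\]
The mean number of particles in $R$ is at most $C_L\kappa^2$. This proves the upper bound in Eq.~(\ref{cost}).

For the lower bound, join $2p$ copies of $\Gamma_\alpha$, reflecting every second one. The boundary values match at every junction. Close the two ends of the chain with coherent states that fall linearly to zero. By Eq.~(\ref{pos}), $2p\av K_\alpha$ is bounded below by a constant independent of $p$. Hence $\av K_\alpha\ge0$.
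\end{proof}

It follows that free ends lower the energy of the liquid by much less than $N_0\sim\kappa^3$, however long the interval is.

\begin{lemma}\label{free}
For every $\kappa\ge1$ and every finite interval with $|I|\ge1/\kappa$, one has $K_I\ge-C\kappa^{8/3}$.
\end{lemma}

\begin{proof}
Fix a maximal length. Let $\omega$ be the infimum of $K_I$ over all intervals between $1/\kappa$ and this length; it is finite by Eq.~(\ref{apriori}). Choose $I$ and a state of fixed particle numbers with $\av{K_I}\le\omega+1$. If $|I|\le7/\kappa$, Eq.~(\ref{apriori}) gives $\omega\ge-C\kappa^2$.

Otherwise take $\ell=1/\kappa$. Each end window has $\av{K_J}=\av{K_I}-\av{K_{I\setminus J}}\le1$. Lemma~\ref{fix} then gives $0\le\mathbb E\av K_\alpha\le\omega+C\kappa^{8/3}$. The constant does not depend on the maximal length.
\end{proof}

\section{Results}

\paragraph*{\bf Surface tension:}
Our main result is the following.

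\begin{theorem}\label{T1}
(a) For all $0\le r<1$ and all even $N$, $\;0\le E(N)-NE_B\le CN_0$.

(b) As $r\to1$,
\begin{equation}
\sup_{N\ {\rm even}}\left|\frac{E(N)-NE_B}{N_0}-F\Big(\frac N{N_0}\Big)\right|\to0 .
\end{equation}
\end{theorem}

By part (b), the upper and lower limits of $E_S(N)$ as $N\to\infty$ are both $\frac23N_0[1+o(1)]$. In physical units,
\[
\frac23N_0\,\frac{\hbar^2}{2m\xi^2}=\frac{8(1+r)^{9/2}}{81\pi^3(1-r)^{5/2}}\,\frac{\hbar^2}{ma^2},
\]
which gives Eq.~(\ref{main}). The same energy is needed to break a droplet into two fragments much larger than $N_0$, whatever their sizes.

\begin{proof}
For part (b) it suffices to show that $E_S(N)/N_0\to F(\nu)$ along any sequence with $\kappa\to\infty$ and $N/N_0\to\nu\in[0,\infty]$.

\emph{Step 1: fixing the particle numbers.} Suppose that in some state on the line both $\cN_\sigma$ lie in $[N/2-\Delta,N/2]$ with probability at least $p$. By Eq.~(\ref{pos}), one of these sectors has $K\le\av K/p$. Since $E$ is nonincreasing,
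\begin{equation}
E_S(N)\le\av K/p+2|E_B|\Delta .
\label{select}
\end{equation}

\emph{Step 2: finite $\nu$.} The lower bound follows from Eqs.~(\ref{Klow}) and~(\ref{GF}). For the upper bound, take a compactly supported approximation of $u_\nu$ with slightly smaller norm, and use Lemma~\ref{trial} and Eq.~(\ref{select}). For $\nu=0$ it is enough that $E_S(N)\le|E_B|N$.

\emph{Step 3: blocks of consecutive particles.} Order the particles from left to right. The interaction is then a sum of bonds, each being the contact term between two neighbors. For a block $\mathcal B$ of $M$ consecutive particles, let $K_{\mathcal B}$ be the sum of their kinetic energies, their internal bonds, and $-E_BM$. If the other particles are held fixed, $K_{\mathcal B}$ is the form $K_I$ for $M$ particles on the interval $I$ between the two fixed neighbors. For the first or the last block, $I$ is a half-line.

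Let $M\ge\nu_0N_0$. By Lemma~\ref{free} and Eq.~(\ref{s3}), an interior block obeys
\begin{equation}
\av{K_{\mathcal B}}\ge-C\kappa^{8/3}.
\label{mid}
\end{equation}
The bond between a block and a fixed neighbor is bounded by $2c_s$ times the density at that end of $I$. This density is at most $2M/w+2wT_I$, with $w=\min(1,|I|)$. By Eqs.~(\ref{s1}) and~(\ref{s3}), the modulus of the bond is therefore at most
\begin{equation}
(C/\kappa)\big(\av{K_{\mathcal B}}+CM\big).
\label{bond}
\end{equation}

\emph{Step 4: lower bound for $\nu=\infty$.} Fix $\nu_1\ge\nu_0$. Split the droplet into a left and a right block of $\lceil\nu_1N_0\rceil$ particles each, and a middle block. We use Eq.~(\ref{mid}) for the middle block and charge the two bonds to the outer blocks by Eq.~(\ref{bond}). This gives
\begin{equation}
\av K\ge(1-C/\kappa)\av{K_{\rm left}+K_{\rm right}}-o(N_0).
\label{three}
\end{equation}
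By Eqs.~(\ref{Klow}) and~(\ref{GF}), each outer block contributes at least $\frac12N_0F(2\nu_1)-o(N_0)$. Letting $\nu_1\to\infty$ gives $\liminf\av K/N_0\ge2/3$. The argument does not require $N_+=N_-$.

\emph{Step 5: a piece of liquid with $M$ particles.} Fix $\kappa$ and $M$, and take states with $N'\to\infty$ particles and $\av K=o(N')$. By Eq.~(\ref{s1}), $\av T\le CN'$, and hence $|\av U|\le CN'$. Sum $K_{\mathcal B}$ over all blocks of $M$ consecutive particles, including those truncated by the ends of the droplet. Each particle is counted $M$ times and each bond $M-1$ times, so the sum is
\[
M\av K-\av U\le CN'+o(N').
\]
The $2M$ blocks that touch an end contribute at least $-CM^2$, by Eq.~(\ref{s1}). Hence some interior block has $\av{K_{\mathcal B}}\le C$. We obtain a finite interval $I$ and a state on it with fixed numbers $M_++M_-=M$ and $\av{K_I}\le C$. By Eqs.~(\ref{s3}) and~(\ref{apriori}), $|I|$ is large when $M/N_0$ is large.

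\emph{Step 6: preparing its ends.} Let $M/N_0\to\infty$. Fix a small $\eta$, take $L$ from Lemma~\ref{low}, and put $\ell=1/\lfloor\kappa/L\rfloor$. Consider at each end of $I$ a segment made of $\lceil\kappa^{2/3}\rceil$ windows of length $3\ell$. Lemma~\ref{free}, applied to its complement, shows that the segment has $\av K\le C\kappa^{8/3}$. One of its windows therefore has $\av K\le C\kappa^2$. We discard everything beyond this window. This raises the energy by at most $C\kappa^{8/3}$, and by Eq.~(\ref{apriori}) it removes at most $C_L\kappa^{8/3}$ particles on average.

Lemma~\ref{fix} now applies with $\omega=-C\kappa^{8/3}$. It gives
\begin{equation}
\av{K_I}_{\tilde\Psi}\le C_L\kappa^{8/3},\qquad \mathbb E\av K_\alpha\le C_L\kappa^{8/3},\qquad \mathbb E\av{|\cN_\sigma-M_\sigma|}_\alpha\le C_L\kappa^{8/3}.
\label{piece}
\end{equation}
In an outermost box, $|z_+-z_-|\le|S_B|+\nex$ and $\av{\nex^2}\le C_L\kappa^2\ell^2\av{T_B}\le C_L\kappa^2$. The mean and variance stated in Lemma~\ref{fix} then give
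\begin{equation}
\mathbb E\big(|\alpha_+|^2-|\alpha_-|^2\big)^2\le C_L\kappa^4 .
\label{imb}
\end{equation}

To find the total density at the ends, consider an end segment of unit length in the state $\tilde\Psi$. It has $\av K=o(N_0)$ by Lemma~\ref{free}, and $\av\cN\le CN_0$ by Eq.~(\ref{apriori}). Equation~(\ref{Klow}) gives $\mathbb E\,\cG[u]\le C\eta$ on it. We have $W(u)\ge\frac14\,{\rm dist}(u,\{0,1\})^2$. On a unit interval it follows that
\begin{equation}
{\rm dist}\big(u(x),\{0,1\}\big)\le3\,\cG[u]^{1/2}\quad\text{for all }x.
\label{dich}
\end{equation}
Also, $\ell|\alpha|^2=z+O(\kappa)$ in probability, while $N_0\ell$ is of order $\kappa^2$. Thus, with probability at least $0.9$, the value of $|\alpha|/\sqrt{N_0}$ at each end lies within $C\sqrt\eta$ of $0$ or $1$. Since $\av K_\alpha\ge0$, Markov's inequality lets us select one outcome that has this property and obeys Eqs.~(\ref{piece}) and~(\ref{imb}) without the average, with larger constants.

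\emph{Step 7: upper bound for $\nu=\infty$.} At each end we attach two short coherent states $\phi_\sigma(x)$ with constant phases. Their energy density is
\[
|\phi'|^2+c_s\big(|\phi_+|^2-|\phi_-|^2\big)^2+c_d|\phi|^4-E_B|\phi|^2 .
\]
The first has length $\kappa^{-1/2}$ and brings the two moduli linearly to their mean. By Eq.~(\ref{imb}) it costs at most $C_L\kappa^{5/2}$. The second has length $\sqrt\eta$ and brings the common modulus to exactly $0$ or $\sqrt{N_0/2}$. It costs at most $C\sqrt\eta\,N_0$. For large $\kappa$, the resulting state has
\[
\av K\le C\sqrt\eta\,N_0,\qquad \av{|\cN_\sigma-M_\sigma|}\le C\sqrt\eta\,N_0 .
\]

Neither boundary value can be zero. Otherwise, reflection about the other end would give a state on the line with $\av K\le C\sqrt\eta\,N_0$ and, with probability at least $1/2$, more than $M$ particles. For small $\eta$ this contradicts Step~4 and Eq.~(\ref{pos}).

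Choose a Lipschitz function $u$ that rises from $0$ to $1$ on a finite interval and has $\cG[u]\le\frac13+\eta$. A truncation of $1/(1+e^{-x})$ will do. Let $\nu_c=\int u^2$. Attach the corresponding state of Lemma~\ref{trial} to the left end. Then attach to the right end the mirror image of the whole state, with the species exchanged. The moduli match at the junctions, and the phases can be matched because each species has its own phase symmetry.

We obtain a state on the line with $\av K\le(\frac23+C\sqrt\eta)N_0$. Each $\cN_\sigma$ deviates from $M+\nu_cN_0$ by at most $C\sqrt\eta\,N_0$ on average. Take $M=N/2-\lceil(\nu_c+\eta^{1/4})N_0\rceil$. Equation~(\ref{select}) applies with $\Delta=3\eta^{1/4}N_0$ and $p\ge1-C\eta^{1/4}$, and gives $E_S(N)\le(\frac23+C\eta^{1/4})N_0$. Since $\eta$ is arbitrary, part (b) is proved.

\emph{Step 8: part (a).} The lower bound is Eq.~(\ref{pos}), and part (b) covers large $\kappa$. For $\kappa$ in a bounded range and large $M$, repeat Step~5 and the derivation of Eq.~(\ref{piece}) with $\ell=1/\kappa$. Select an outcome for which $\av K_\alpha$, $|\alpha|$ and $\av{|\cN_\sigma-M_\sigma|}_\alpha$ are bounded by a constant. Close both ends with linear coherent ramps, and place a copy with exchanged species on a disjoint interval. With $M=N/2-C$, Eq.~(\ref{select}) gives $E_S(N)\le C$. For the remaining bounded values of $N$, use $E_S(N)\le|E_B|N$.
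\end{proof}

\paragraph*{\bf Density profiles:}
The center of mass of a free droplet is delocalized, so we describe its shape through distances between particles. Let $x_{(i)}$ be the position of the $i$th particle from the left. Its GGP counterpart $X_i$ is defined by $N_0\int_{-\infty}^{X_i}u_\nu^2=i$, with $\nu=N/N_0$.

\begin{theorem}\label{T2}
Let $r\to1$, with $N$ depending on $r$ in any way, and consider states with $N_+=N_-=N/2$ and $\av H\le E(N)+o(N_0)$. Fix $s>0$. For any indices with $sN_0\le i\le l\le N-sN_0$ and $l-i\le N_0/s$,
\begin{equation}
x_{(l)}-x_{(i)}-(X_l-X_i)\to0\quad\text{in probability.}
\end{equation}
\end{theorem}

However large the droplet is, it thus has edges of shape $n=N_0/(1+e^{-x})^2$, and the density $N_0$ at every place far from them.

\begin{proof}
We pass to subsequences and let $\eta\to0$ slowly in Lemma~\ref{low}. If $\cD=o(N_0)$, the particle counts in the boxes follow $N_0u^2$. It is therefore enough to show this and to identify $u$. All limits below hold in probability.

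Suppose that $N/N_0\to\nu<\infty$. By Theorem~\ref{T1} and Eqs.~(\ref{Klow}) and~(\ref{GF}), $\cG[u]+\cD/N_0\to F(\nu)$. Since $F'<1$, this forces $\cD/N_0\to0$. Center $u$ at its maximum. By strict concavity of $F$, Eq.~(\ref{square}) shows that $\max u\to\max u_\nu$ and that the last integral there tends to zero. Any locally uniform limit of $u$ is then $u_\nu$, possibly with a plateau inserted at the top. A plateau would make $\int u^2$ exceed $\nu$. Hence $u\to u_\nu$ in $L^2$.

Suppose next that $N/N_0\to\infty$ and $i/N_0$ stays bounded; the right edge is treated in the same way. Let $\nu_1\to\infty$ slowly in Eq.~(\ref{three}). By Theorem~\ref{T1}, the left block has $\cG[u]\to1/3$ and $\cD/N_0\to0$, while $\int u^2\to\infty$. The last fact implies $\sup u\ge1-o(1)$. Up to the first point $x_1$ at which $u$ reaches a level $1-o(1)$, we have
\[
\int_{-\infty}^x[u'^2+W(u)]=\int_{-\infty}^x[u'-u(1-u)]^2+u(x)^2-\tfrac23u(x)^3 .
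\]
Taking $x=x_1$ shows that the integral on the right tends to zero. Centered at the first point where it equals $1/2$, the function $u$ therefore converges locally uniformly to $1/(1+e^{-x})$. For $x<0$, the same identity and $W\ge u^2/4$ bound the tail by $\int_{-\infty}^xu^2\le4u(x)^2+o(1)$. By Eq.~(\ref{F}), the edge of $u_\nu$ has the same limit.

Suppose finally that both $i/N_0$ and $(N-l)/N_0$ diverge. Use five blocks: the two outer ones as before, a marked block of size proportional to $N_0$ that contains $i$ and $l$, and the two blocks between them. Charge the bonds to the outer blocks and to the marked one. The outer blocks account for the whole energy $\frac23N_0$, so by Eq.~(\ref{mid}) the marked block has $\av{K_{\mathcal B}}=o(N_0)$. By Eq.~(\ref{s3}), its interval is longer than one with probability tending to one. Equation~(\ref{Klow}) then gives $\cG[u]\to0$ and $\cD/N_0\to0$.

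By Eq.~(\ref{dich}) and continuity, $u$ is uniformly close either to $0$ or to $1$. The first case would give $\cG[u]\ge\frac14\int u^2$, which does not tend to zero. Hence $u\to1$, as does $u_\nu$ far from its edges.
\end{proof}

\section{Conclusions}

We have proved that the energy of a 1D Bose mixture differs from its bulk part by a bounded amount at every coupling ratio $r<1$. As $r\to1$, the GGP surface tension, the finite-size function $F$ and the GGP density profile become exact, uniformly in the number of particles. The agreement found numerically in Ref.~\cite{PG} near $r=1$ thus reflects an exact asymptotic property of the many-body ground state, and it persists in the thermodynamic limit. It also follows that gradient corrections to the Bogoliubov energy do not affect the surface tension at leading order.

Three questions remain open. We have not obtained a rate of convergence, so the results give no error bar at a specific value of $r$. At fixed $r$ we have not shown that $E_S(N)$ converges as $N\to\infty$, only that it is bounded and that its upper and lower limits agree to leading order as $r\to1$. Finally, the breathing mode lies on an energy scale smaller than $E_S$ by a factor $N_0$, and it is beyond the present estimates.

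\end{document}
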